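\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.78]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\rH}{\mathrm H}
\newcommand{\rR}{\mathrm R}
\newcommand{\oB}{\overline B}
\newcommand{\cHom}{\mathcal H\mathrm{om}}
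\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Coherent sheaves and the K\"ahler property]{Coherent sheaves do not detect the K\"ahler property of simply connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The derived category of a compact complex manifold, with its natural enhancement, determines whether the manifold is algebraic. We show that there is no such criterion for the K\"ahler property, even for simply connected manifolds and even up to homotopy. In every dimension $n\ge3$ we construct two simply connected compact complex manifolds with equivalent abelian and derived categories of coherent sheaves. The first is K\"ahler. The second does not have the real cohomology algebra of any manifold in Fujiki's class $\mathcal C$. The bound on the dimension is optimal.
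\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Gabriel \cite{Gab}, a noetherian scheme can be recovered from its abelian category of coherent sheaves. Less is known about what coherent sheaves remember of a compact complex manifold. They do remember whether it is algebraic: following a suggestion of Bondal and Van den Bergh \cite{BVdB}, To\"en and Vaqui\'e \cite{TV} proved that a compact complex manifold is Moishezon if and only if its dg category of perfect complexes is saturated.

The transcendental counterpart of the class of Moishezon manifolds is Fujiki's class $\mathcal C$, formed by the compact manifolds bimeromorphic to K\"ahler ones. It is natural to ask whether this class, or the K\"ahler property itself, can also be read off from coherent sheaves. The question is sharpest for simply connected manifolds, where the restrictions on fundamental groups of K\"ahler manifolds are unavailable. We answer it negatively in this case.

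\bigskip
\paragraph{\textbf{Main results}}
Write $\Coh(X)$ for the abelian category of coherent sheaves on a complex manifold $X$. Write $\cD(X)$ for the stable $\infty$-category of complexes of $\cO_X$-modules with bounded coherent cohomology.

\begin{thm}[cf.\ Section \ref{sec:applications}]\label{thm:main}
For every $n\ge3$ there are simply connected compact complex manifolds $X$ and $X'$ of dimension $n$ such that:
\begin{enumerate}
\item $X$ is K\"ahler;
\item the graded algebra $\rH^*(X',\R)$ is not isomorphic to the cohomology algebra of any manifold in class $\mathcal C$;
\item there is a $\C$-linear $t$-exact equivalence $\cD(X)\simeq\cD(X')$. In particular, there are $\C$-linear exact equivalences
\[ \Coh(X)\simeq\Coh(X'),\qquad \mathrm D^{\mathrm b}_{\mathrm{coh}}(X)\simeq \mathrm D^{\mathrm b}_{\mathrm{coh}}(X'). \]
\end{enumerate}
\end{thm}

Thus $X'$ is neither bimeromorphic nor homotopy equivalent to a compact K\"ahler manifold. There are no examples of smaller dimension, because a compact complex surface with even first Betti number is K\"ahler \cite{Buc,Lam}.

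The examples are built in Section \ref{sec:construction}. We start from a two-dimensional torus $B$ which contains no curve and has an action of $\Gamma=\Z/3$. A line bundle $L$ on $B$ determines a $\Gamma$-equivariant principal elliptic bundle $Y_L\to B$, and $Z_L$ is a resolution of $Y_L/\Gamma$. The threefold $Z_L$ is K\"ahler exactly when $c_1(L)=0$. Its category of coherent sheaves, however, is insensitive to $c_1(L)$:

\begin{thm}[cf.\ Theorem \ref{thm:comparison}]\label{thm:intro-comparison}
Let $L$ and $L'$ be line bundles on $B$ such that the principal bundles $Y_L$ and $Y_{L'}$ have infinite order. For every $m\ge0$ there is a $\C$-linear $t$-exact equivalence
\[ \cD(Z_L\times\bP^m)\simeq\cD(Z_{L'}\times\bP^m). \]
\end{thm}

The reason is the following. Away from finitely many fibers, every coherent sheaf on $Z_L$ is described by linear data on the base, and the category of these data does not involve $L$. Near any single fiber, all the $Z_L$ are isomorphic. The first description is the subject of Section \ref{sec:local}, and the two are glued in Section \ref{sec:comparison}.

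Our equivalences involve an independent choice at each point of the base. They are not constructed from Fourier--Mukai kernels, and we do not decide whether a Fourier--Mukai partner of a K\"ahler manifold must lie in class $\mathcal C$.

\bigskip
\paragraph{\textbf{Relation to other works}}
The closest earlier result is due to Verbitsky \cite{Ver}. He showed that the category of coherent sheaves on a generic K3 surface, or on a generic torus of even dimension, does not depend on the complex structure. There all the manifolds are K\"ahler and the underlying smooth manifold is fixed.

Section \ref{sec:local} is a relative form of the classification of bundles on elliptic curves by Atiyah \cite{Ati} and of Mukai's description of homogeneous bundles \cite{Muk}. Twisted Fourier--Mukai transforms and spectral covers for non-algebraic elliptic fibrations were studied by Donagi and Pantev \cite{DP} and by Br\^inz\u{a}nescu, Halanay and Trautmann \cite{BHT}. The set $\Sigma$ in Proposition \ref{prop:generic} is such a spectral cover. We pass from sheaves to complexes by d\'evissage along the $t$-structure, as in Porta's proof of derived GAGA \cite[\S7]{Por}.

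Resolving the quotient of a nilmanifold by $\Z/3$ in order to obtain a simply connected manifold is an idea of Fern\'andez and Mu\~noz \cite{FM}. The obstruction in Proposition \ref{prop:nonkahler} follows the method of Voisin \cite{Voi}, including an argument of Deligne explained there.

\bigskip
\paragraph{\textbf{Notations and conventions}}
We set $\zeta=e^{2\pi i/3}$, $\Lambda=\Z[\zeta]$ and $E=\C/\Lambda$. We fix a generator $\gamma$ of $\Gamma=\Z/3$. For a complex Lie group $G$, we denote by $\widehat G$ its group of holomorphic characters. All categories and functors are $\C$-linear.

We refer to \cite{Lur} for stable $\infty$-categories. They are used through two standard facts. First, $\cD(U\cup V)\simeq\cD(U)\times_{\cD(U\cap V)}\cD(V)$ for open subsets $U$ and $V$ of a complex manifold. Second, filtered colimits of $\infty$-categories commute with finite limits. For Grauert's coherence and base change theorems we refer to \cite{BS}.

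\section{Review of elliptic bundles}\label{sec:review}

\begin{thm}[Atiyah \cite{Ati}]\label{thm:atiyah}
For each $M\in\Pic^0(E)$ and each $k\ge1$ there is, up to isomorphism, exactly one indecomposable bundle of rank $k$ on $E$ which is an iterated extension of copies of $M$. The semistable bundles of degree zero are the direct sums of such bundles.
\end{thm}

The \emph{spectrum} of a semistable bundle $V$ of degree zero is the finite set of line bundles $M$ that occur in it. Equivalently, it is the set of $M\in\Pic^0(E)$ with $\rH^1(E,V\otimes M^{-1})\ne0$. Translations act trivially on $\Pic^0(E)$, so the spectrum is defined for bundles on any $E$-torsor.

A holomorphic principal $E$-bundle $f\colon Y\to T$ over a complex manifold is classified by an element $[Y]\in\rH^1(T,\cO_T/\Lambda)$. There is an exact sequence
\begin{equation}\label{eq:exp}
\rH^1(T,\Lambda)\longrightarrow\rH^1(T,\cO_T)\longrightarrow\rH^1(T,\cO_T/\Lambda)\xrightarrow{\ c\ }\rH^2(T,\Lambda).
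\end{equation}
We call $c(Y)$ the \emph{Chern class} of $Y$. It satisfies $f^*c(Y)=0$, since the pullback of $Y$ to itself has a section. We say that $Y$ has \emph{infinite order} if $[Y]$ does.

\begin{lem}\label{lem:degree}
Suppose that $T$ is connected and $Y$ has infinite order. Then every line bundle on $Y$ has degree zero on the fibers of $f$.
\end{lem}

\begin{proof}
Let $d$ be the fiber degree. Choose trivializations of $Y$ over open sets $T_i$, with transition maps $\sigma_{ij}\colon T_i\cap T_j\to E$. In the $i$-th trivialization, the restriction of the line bundle to the fiber over $b$ is $\cO_E((d-1)[0]+[s_i(b)])$, for a holomorphic map $s_i\colon T_i\to E$. Translating a divisor of degree $d$ by $\sigma$ adds $d\cdot\sigma$ to its sum in $E$. Hence $d\cdot\sigma_{ij}$ is the coboundary of $(s_i)$, up to sign. Thus $d[Y]=0$, and $d=0$.
\end{proof}

\section{Construction of the threefolds}\label{sec:construction}

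\subsection{The base}
Choose $s,t\in\C$ such that $\bar t\ne s$ and such that $1,s,t,st$ are linearly independent over $\Q(\zeta)$. The formulas
\[ z_1=u+sv,\qquad z_2=\bar u+t\bar v \]
define an $\R$-linear automorphism $(u,v)\mapsto(z_1,z_2)$ of $\C^2$. Let $B$ be the quotient of $\C^2$, with holomorphic coordinates $z_1,z_2$, by the image of $\Lambda^2$. Multiplication of $(u,v)$ by $\zeta$ gives an action of $\Gamma$ on $B$:
\[ \gamma(z_1,z_2)=(\zeta z_1,\bar\zeta z_2). \]
It has finitely many fixed points. The eigenvalues of $\gamma$ on $\rH^1(B,\cO_B)$ are $\zeta$ and $\bar\zeta$, and $\rH^1(B,\C)^\Gamma=0$. The space $\rH^2(B,\C)^\Gamma$ has dimension four and contains the class of $dz_1\wedge dz_2$. We set $\oB=B/\Gamma$, and we let $S_0\subset\oB$ be the image of the fixed points.

\begin{lem}\label{lem:base}
The group $\NS(B)$ has rank two and contains no nonzero $\Gamma$-invariant element. Every proper closed analytic subset of $B$ is finite.
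\end{lem}

\begin{proof}
The forms $du,dv,d\bar u,d\bar v$ are a basis of $\rH^1(B,\Q(\zeta))$. Write $\rH^2(B,\Q)=\rH^2(B,\Q)^\Gamma\oplus H'$, with $H'$ stable under $\Gamma$. Then $H'\otimes\C$ is spanned by
\[ du\wedge dv=(\bar t-s)^{-1}dz_1\wedge d\bar z_2 \]
and its conjugate. So $H'$ is of type $(1,1)$.

An invariant rational class is a $\Q(\zeta)$-linear combination of the four forms that appear on the right of
\[ dz_1\wedge dz_2=du\wedge d\bar u+t\,du\wedge d\bar v+s\,dv\wedge d\bar u+st\,dv\wedge d\bar v. \]
If it has type $(1,1)$, its product with $dz_1\wedge dz_2$ vanishes. By the choice of $s$ and $t$, all four of its coefficients are then zero. Hence $\NS(B)\otimes\Q=H'$.

The constant form representing a nonzero element of $H'$ is indefinite. The class of a curve on a torus is represented by a nonzero semipositive constant form, obtained by averaging the current of integration over translations. Therefore $B$ contains no curve.
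\end{proof}

\subsection{An extension of the elliptic curve}
Set
\[ G=\C^2/\{(\lambda,\bar\lambda):\lambda\in3\Lambda\}. \]
The vectors $(3,3)$ and $(3\zeta,3\bar\zeta)$ are a basis of $\C^2$, so $G\simeq(\C^*)^2$. The first coordinate defines a surjective holomorphic homomorphism $G\to E$. Its kernel is
\[ K=\{(\lambda,w)\in G:\lambda\in\Lambda\}\simeq G[3]\times\C, \]
where $G[3]$ is the $3$-torsion subgroup. The projection to the second factor is
\[ \ell\colon K\to\C,\qquad\ell(\lambda,w)=w-\bar\lambda. \]
Let $\Gamma$ act on $G$ by $\gamma(z,w)=(\zeta z,\bar\zeta w)$. This action preserves $K$ and induces multiplication by $\zeta$ on $E$. Moreover $\ell\circ\gamma=\bar\zeta\ell$.

A finite-dimensional holomorphic representation $N$ of $K$ defines a bundle $G\times^KN$ on $E$. The map $\C\to G$, $z\mapsto(z,0)$, identifies it with the flat bundle associated to the representation of $\Lambda$ obtained through
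\begin{equation}\label{eq:monodromy}
\Lambda\to K,\qquad\lambda\mapsto(\lambda,0).
\end{equation}
Note that $\ell(\lambda,0)=-\bar\lambda$. The homomorphism $\lambda\mapsto\bar\lambda$ spans
\[ \rH^1(E,\cO_E)=\Hom(\Lambda,\C)/\C\cdot(\lambda\mapsto\lambda). \]
For $\chi\in\widehat K$, let $M_\chi\in\Pic^0(E)$ be the associated line bundle.

\begin{lem}\label{lem:characters}
There is a $\Gamma$-stable subset $\Xi\subset\widehat K$ such that $\chi\mapsto M_\chi$ is a bijection $\Xi\to\Pic^0(E)$.
\end{lem}

\begin{proof}
By the preceding remarks, the characters $e^{a\ell}$ with $a\in\C$ already give all of $\Pic^0(E)$. If $\chi$ extends to $G$, then $M_\chi$ is trivial. Conversely, if $M_\chi$ is trivial, then $G$ acts on the line $\rH^0(E,M_\chi)$ by a character which extends $\chi$. So we must find a $\Gamma$-stable set of representatives for the cokernel of $\widehat G\to\widehat K$. For a free orbit of classes, we choose one representative and take its translates. It remains to show that a fixed class contains a fixed character.

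We write characters additively. Suppose that $(\gamma-1)\chi=\mu|_K$ with $\mu\in\widehat G$. The character group of $G[3]$ is $\widehat G/3\widehat G$, so restriction to $G[3]$ shows that $\mu\in(\gamma-1)\widehat G+3\widehat G$. On $\widehat G$ we have $1+\gamma+\gamma^2=0$, and hence $3=(\gamma-1)(\gamma^2-1)$. Thus $\mu=(\gamma-1)\mu'$ for some $\mu'\in\widehat G$, and $\chi-\mu'|_K$ is fixed.
\end{proof}

We fix such a set $\Xi$ for the rest of the paper.

\subsection{The threefolds}
For $j\in\Z/3$, let $\iota_j\colon\C^*\to G$ be the homomorphism $e^{2\pi iz}\mapsto(3\zeta^jz,3\bar\zeta^jz)$. Then $\gamma\circ\iota_j=\iota_{j+1}$.

Let $L$ be a line bundle on $B$. Consider the principal $(\C^*)^3$-bundle whose fiber over $b$ is $\prod_j(L_{\gamma^{-j}b}\smallsetminus0)$. The cyclic shift $(l_j)_j\mapsto(l_{j-1})_j$ lifts the action of $\gamma$ to this bundle. Extending the structure group along $(\iota_0,\iota_1,\iota_2)\colon(\C^*)^3\to G$, we obtain a principal $G$-bundle $P_L\to B$. It has an action of $\Gamma$ compatible with the actions on $B$ and on $G$. We set
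\[ Y_L=P_L/K. \]
This is a $\Gamma$-equivariant principal $E$-bundle over $B$. If $[L]\in\rH^1(B,\cO_B/\Z)$ is the class of $L$, then
\begin{equation}\label{eq:class}
[Y_L]=\sum_j3\zeta^j\gamma^j_*[L],\qquad c(Y_L)=\sum_j3\zeta^j\gamma^j_*c_1(L).
\end{equation}
When $L=\cO_B$ we use the index $0$. Thus $P_0=B\times G$ and $Y_0=B\times E$, with the diagonal actions.

\begin{lem}\label{lem:infinite-order}
If $c_1(L)\ne0$, then $c(Y_L)\ne0$ and $Y_L$ has infinite order. There are also line bundles $L\in\Pic^0(B)$ for which $Y_L$ has infinite order.
\end{lem}

\begin{proof}
On a complex representation of $\Gamma$, the operator $\sum_j3\zeta^j\gamma_*^j$ is nine times the projection to the $\bar\zeta$-eigenspace. A real class that is not invariant has nonzero components in both nontrivial eigenspaces. Since $\rH^2(B,\Lambda)$ embeds in $\rH^2(B,\C)$, the first assertion follows from Lemma \ref{lem:base}.

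On $\rH^1(B,\cO_B)$ the same operator has a one-dimensional image. By \eqref{eq:exp}, only countably many elements of $\rH^1(B,\cO_B)$ become torsion in $\rH^1(B,\cO_B/\Lambda)$. Together with \eqref{eq:class}, this gives the second assertion.
\end{proof}

\begin{lem}\label{lem:sections}
Every point $b\in\oB$ has a neighborhood $V_b$ such that $P_L$ has a $\Gamma$-equivariant section over the preimage of $V_b$ in $B$.
\end{lem}

\begin{proof}
This is clear if $b\notin S_0$. Otherwise we regard $b$ as a fixed point in $B$. Since $\gamma-1$ is surjective on $G$, there is a fixed point $p$ in the fiber of $P_L$ over $b$. The germs of sections through $p$ form an affine space under the vector space of germs $(B,b)\to(\operatorname{Lie}G,0)$. The group $\Gamma$ acts on it by affine maps, and the barycenter of any orbit is an equivariant section.
\end{proof}

For each $L$ and each $b$ we fix such a neighborhood and such a section, with $V_b\cap S_0\subset\{b\}$. For $P_0$ we take the unit section. These choices give $\Gamma$-equivariant isomorphisms of principal bundles
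\begin{equation}\label{eq:trivialization}
P_L\simeq P_0\quad\text{over the preimage of }V_b.
\end{equation}
We impose no compatibility between the choices at different points.

The quotient $Y_0/\Gamma$ has finitely many singular points, all above $S_0$. Fix a resolution $Z_0\to Y_0/\Gamma$ which is a composition of blow-ups with centers above the singular points. By \eqref{eq:trivialization}, the spaces $Y_L/\Gamma$ and $Y_0/\Gamma$ are identified above $V_b$.

\begin{defin}
We let $Z_L\to Y_L/\Gamma$ be the resolution which, under these identifications, agrees with $Z_0\to Y_0/\Gamma$ above $V_b$ for each $b\in S_0$, and which is an isomorphism elsewhere.
\end{defin}

Thus $Z_L$ is a compact connected complex threefold with a map to $\oB$. For \emph{every} $b\in\oB$, the isomorphism \eqref{eq:trivialization} induces an isomorphism $Z_L\simeq Z_0$ above $V_b$.

\section{Local theory}\label{sec:local}

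In this section $T$ is any complex manifold and $P\to T$ is a principal $G$-bundle. We let $f\colon Y=P/K\to T$ be the induced principal $E$-bundle.

\begin{defin}
We let $\cA(T)$ be the category of $\cO_T$-modules $N$ equipped with a grading $N=\bigoplus_{\chi\in\Xi}N_\chi$ and a locally nilpotent endomorphism $x$ that preserves the grading. Here locally nilpotent means that each germ of a section is killed by a power of $x$. We let $K$ act on $N_\chi$ by
\[ k\longmapsto\chi(k)\exp(\ell(k)x). \]
We let $\cM(T)$ be the full subcategory of the derived $\infty$-category of $\cA(T)$ spanned by the complexes whose cohomology is bounded and coherent over $\cO_T$.
\end{defin}

The category $\cA(T)$ is a Grothendieck abelian category, and it does not depend on $P$. For an $\cO_T$-module $\cF$, we write $\cF\langle\chi\rangle$ for $\cF$ placed in degree $\chi$, with $x=0$.

The map $P\to Y$ is a principal $K$-bundle. For $N\in\cA(T)$, let $I_P(N)$ be the twist of $f^*N$ by this bundle. Explicitly, if $k_{ij}$ are transition maps for $P\to Y$, one glues local copies of $f^*N_\chi$ by the automorphisms $\chi(k_{ij})\exp(\ell(k_{ij})x)$. Since $f$ is flat, $I_P$ is exact. It commutes with restriction to open subsets of $T$, and it induces a functor
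\[ I_P\colon\cM(T)\longrightarrow\cD(Y). \]
When $T$ is a point and $P=G$, we write $I$ for $I_P$. In that case $I(N)=G\times^KN$.

\begin{prop}\label{prop:ff}
The functor $I_P\colon\cM(T)\to\cD(Y)$ is fully faithful.
\end{prop}

\begin{proof}
For $N,N'\in\cM(T)$, the functor induces a morphism of complexes of sheaves on $T$,
\begin{equation}\label{eq:homs}
\rR\cHom_{\cA}(N,N')\longrightarrow\rR f_*\rR\cHom_{\cO_Y}(I_PN,I_PN').
\end{equation}
It suffices to show that this is a quasi-isomorphism, which is a local question. So we may assume that $P$ is trivial, and we may shrink $T$ freely.

By truncation, we may assume that $N$ and $N'$ are sheaves. Locally, a coherent object of $\cA(T)$ has finitely many nonzero graded pieces, and $x$ is nilpotent on it. It is then an iterated extension of objects $\cF\langle\chi\rangle$ with $\cF$ coherent. Locally, $\cF$ has a finite free resolution. We are reduced to $N=\cO_T\langle\chi\rangle$ and $N'=\cO_T\langle\chi'\rangle$. The target of \eqref{eq:homs} is then
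\[ \cO_T\otimes_\C\rR\Gamma(E,M_\chi^{-1}\otimes M_{\chi'}). \]
If $\chi\ne\chi'$, it vanishes by Lemma \ref{lem:characters}, and the source vanishes because of the grading.

Suppose that $\chi=\chi'$, and work in that degree. Put $J=\C[x,x^{-1}]/\C[x]$. The exact functor $\cF\mapsto\cF\otimes_\C J$ is right adjoint to the exact functor which forgets $x$. The resolution
\[ 0\longrightarrow\cO_T\longrightarrow\cO_T\otimes J\xrightarrow{\ x\ }\cO_T\otimes J\longrightarrow0 \]
therefore identifies the source of \eqref{eq:homs} with $\cO_T\oplus\cO_T[-1]$. Its cohomology sheaves are generated by the identity and by the class of the extension $\cO_T[x]/(x^2)$. The target also has cohomology sheaves $\cO_T$ in degrees $0$ and $1$, and the map is clearly an isomorphism in degree $0$. By \eqref{eq:monodromy}, the image of the extension is the pullback of $M_\chi$ tensored with the flat bundle of monodromy $\lambda\mapsto1-\bar\lambda x$. Its extension class spans $\rH^1(E,\cO_E)$. So the map is an isomorphism in degree $1$ too.
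\end{proof}

\begin{prop}\label{prop:image}
Let $\cF$ be a vector bundle on $Y$. Suppose that its restrictions to the fibers of $f$ are semistable of degree zero, with spectra contained in a fixed finite set. Then $\cF\simeq I_P(N)$ for a coherent object $N\in\cA(T)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:ff}, a coherent object $N$ together with an isomorphism $I_P(N)\simeq\cF$ is unique up to a unique isomorphism, over any open subset of $T$. Local solutions therefore glue. We may assume that $P=T\times G$ and that $\cF$ has constant rank $r$.

Place $\C[x]/(x^k)$ in degree $\chi$. Its image under $I$ is an iterated extension of $k$ copies of $M_\chi$. It is indecomposable, by Proposition \ref{prop:ff} over a point. Now let $\Xi_0\subset\Xi$ correspond to the given finite set of line bundles, and put
\[ R=\prod_{\chi\in\Xi_0}\C[x]/(x^r). \]
We regard $R$-modules as graded $\C[x]$-modules in the evident way. By Theorem \ref{thm:atiyah}, the restriction $\cF_b$ to the fiber over $b\in T$ is isomorphic to $I(N_b)$, for an $R$-module $N_b$ of dimension $r$.

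The bundle $Q=I(R)$ is locally free of rank one over $R\otimes\cO_E$, and $I(N_b)=N_b\otimes_RQ$. By Proposition \ref{prop:ff},
\[ \Hom(Q,\cF_b)\simeq\Hom_R(R,N_b)=N_b. \]
This space has dimension $r$ for all $b$. By Grauert's theorem, $N=f_*\cHom(\mathrm{pr}_E^*Q,\cF)$ is locally free of rank $r$, and its formation commutes with base change. The action of $R$ makes it an object of $\cA(T)$. The evaluation map
\[ I_P(N)=f^*N\otimes_{R\otimes\cO_Y}\mathrm{pr}_E^*Q\longrightarrow\cF \]
is a map of vector bundles which is an isomorphism on every fiber of $f$. Hence it is an isomorphism.
\end{proof}

\section{The comparison theorem}\label{sec:comparison}

We first show that, on a bundle of infinite order over $B$, every coherent sheaf satisfies the hypothesis of Proposition \ref{prop:image} away from finitely many fibers.

\begin{prop}\label{prop:generic}
Let $f\colon Y\to B$ be a principal $E$-bundle of infinite order, and let $\cF\in\Coh(Y)$. There is a finite subset of $B$ outside of which $\cF$ is locally free and the restrictions $\cF_b$ are semistable of degree zero, all with the same spectrum.
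\end{prop}

\begin{proof}
By Lemma \ref{lem:base}, an irreducible proper analytic subset of $Y$ either lies in a fiber or maps onto $B$. In the second case it is a divisor of positive fiber degree, which Lemma \ref{lem:degree} excludes. So every coherent sheaf on $Y$ is locally free outside finitely many fibers. Applying Lemma \ref{lem:degree} to its determinant, we see that it has degree zero on the remaining fibers. We may assume that $\cF$ has rank $r>0$.

We claim that $\cF_b$ is a semistable bundle for some $b$. Set $\cW=\cF^{\otimes(r+1)}$, and let $\cG\subset\cW$ be the image of $f^*f_*\cW$. By generic base change, we can choose $b$ such that $\cF$, $\cG$ and $\cW/\cG$ are locally free near $Y_b$ and $f_*\cW\to\rH^0(Y_b,\cW_b)$ is surjective on the stalk at $b$. Then $\cG_b$ is a subbundle of $\cW_b$, and it is the subsheaf generated by all global sections. A globally generated bundle of degree zero on a curve is trivial. It follows that a nonzero section of $\cW_b$ vanishes nowhere.

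Suppose that $\cF_b$ has a subbundle $V$ of rank $k$ and degree $d\ge1$. The subbundle $V^{\otimes(r+1)}$ of $\cW_b$ has rank $k^{r+1}$ and degree $(r+1)dk^r>k^{r+1}$. By Riemann--Roch, it has a nonzero section vanishing at a given point. This contradiction proves the claim.

Now consider
\[ \Sigma=\{(b,M)\in B\times\Pic^0(E):\rH^1(Y_b,\cF_b\otimes M^{-1})\ne0\}. \]
This is a closed analytic subset. Indeed, locally on $B$ it is the support of the first direct image of $\cF$ twisted by the inverse of the Poincar\'e bundle. That direct image commutes with restriction to points because the fibers have dimension one.

Suppose that $\cF$ is locally free near $Y_b$. If $\cF_b$ is semistable, the fiber $\Sigma_b$ is its spectrum. Otherwise $\cF_b$ has a quotient of negative degree, and $\Sigma_b=\Pic^0(E)$. By the claim, $\Sigma$ is a proper subset of $B\times\Pic^0(E)$.

An irreducible component of $\Sigma$ which does not lie over a point of $B$ is therefore a surface mapping onto $B$. Its projection to $\Pic^0(E)$ is constant, since otherwise the fibers of that projection would be curves in $B$. So it has the form $B\times\{M\}$. As $\Sigma$ has finitely many components, $\Sigma_b$ is one and the same finite set for all but finitely many $b$.
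\end{proof}

Fix $m\ge0$. For an open subset $V\subset\oB$, let $\cD_L(V)$ denote the category $\cD$ of the preimage of $V$ in $Z_L\times\bP^m$.

Suppose that $V\cap S_0=\emptyset$, and let $\widetilde V\subset B$ be its preimage. The group $\Gamma$ acts on the category $\cA(\widetilde V\times\bP^m)$ through its actions on $\widetilde V$ and on $K$: it permutes the degrees $\chi\in\Xi$ and rescales $x$. This uses the $\Gamma$-stability of $\Xi$. Let $\cM^\Gamma(V)$ be the derived $\infty$-category of the abelian category of equivariant objects, restricted to complexes with bounded coherent cohomology. It does not depend on $L$.

Since $P_L$ is equivariant, the functor $I_{P_L\times\bP^m}$ sends equivariant objects to equivariant sheaves. These descend to $Z_L\times\bP^m$, because $\Gamma$ acts freely on $\widetilde V$. We obtain functors
\[ I_L\colon\cM^\Gamma(V)\longrightarrow\cD_L(V) \]
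which commute with restriction. If the covering $\widetilde V\to V$ is trivial, the choice of a sheet identifies $I_L$ with the functor of Section \ref{sec:local}. The proofs of Propositions \ref{prop:ff} and \ref{prop:image} are local on the base. Hence both propositions hold for $I_L$ over any such $V$.

\begin{defin}
For a finite set $S\subset\oB$ containing $S_0$, we let $\cH_L^S\subset\cD_L(\oB)$ be the full subcategory of objects whose restriction to $\oB\smallsetminus S$ lies in the essential image of $I_L$. We let $\cH_L$ be the union of the $\cH_L^S$.
\end{defin}

Since $I_L$ is exact and fully faithful, these are stable subcategories. They increase with $S$.

\begin{thm}\label{thm:comparison}
Let $L$ be a line bundle on $B$.
\begin{enumerate}
\item There is an equivalence $\Phi_L\colon\cH_L\simeq\cH_0$ with the following property. For each $\cF\in\cH_L$ and each $b\in\oB$, the isomorphism induced by \eqref{eq:trivialization} identifies $\cF$ with $\Phi_L(\cF)$ above some neighborhood of $b$.
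\item If $Y_L$ has infinite order, then $\cH_L=\cD(Z_L\times\bP^m)$.
\item If $Y_L$ and $Y_{L'}$ have infinite order, then $\Phi_{L'}^{-1}\circ\Phi_L$ is a $t$-exact equivalence $\cD(Z_L\times\bP^m)\simeq\cD(Z_{L'}\times\bP^m)$.
\end{enumerate}
\end{thm}

\begin{proof}
We start with (1). For $b\in\oB$ and a finite set $S\supset S_0$, define categories of germs
\[ \cD_{L,b}=\colim_{V\ni b}\cD_L(V),\qquad\cD^S_{L,b}=\colim_{V\ni b}\cD_L(V\smallsetminus S). \]
We claim that the square of restriction functors
\[ \begin{tikzcd}
\cD_L(\oB)\arrow{r}\arrow{d}&\prod_{b\in\oB}\cD_{L,b}\arrow{d}\\
\cD_L(\oB\smallsetminus S)\arrow{r}&\prod_{b\in\oB}\cD^S_{L,b}
\end{tikzcd} \]
is a pullback. For $b\notin S$ the functor $\cD_{L,b}\to\cD^S_{L,b}$ is an equivalence, so these factors can be dropped without changing the pullback. Cover $\oB$ by $\oB\smallsetminus S$ and a disjoint union of small neighborhoods of the points of $S$. Descent gives a pullback square for each such cover. The filtered colimit of these squares, as the neighborhoods shrink, is our square with the products taken over $S$. This proves the claim.

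Since $I_L$ is fully faithful, it follows that $\cH_L^S$ is the limit of the diagram
\begin{equation}\label{eq:cospan}
\cM^\Gamma(\oB\smallsetminus S)\longrightarrow\prod_{b\in\oB}\cD^S_{L,b}\longleftarrow\prod_{b\in\oB}\cD_{L,b}.
\end{equation}
This description is functorial in $S$.

The first term of \eqref{eq:cospan} does not involve $L$. The $b$-component of the first arrow factors as
\[ \cM^\Gamma(\oB\smallsetminus S)\longrightarrow\colim_{b\in V\subset V_b}\cM^\Gamma(V\smallsetminus S)\xrightarrow{\ I_L\ }\cD^S_{L,b}. \]
Thus the part of \eqref{eq:cospan} indexed by $b$ depends on $L$ only through the restrictions of $P_L$ and $Z_L$ above $V_b$. The isomorphism \eqref{eq:trivialization} identifies these with the restrictions of $P_0$ and $Z_0$. It identifies the abelian categories of sheaves and the exact functors $I_L$ and $I_0$ over all the relevant open subsets of $V_b$ at once, compatibly with restriction. So it identifies the derived categories and functors in the same way.

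Taking the product over $b$, we obtain an equivalence between the diagrams \eqref{eq:cospan} for $L$ and for $0$. It is functorial in $S$, since the isomorphisms \eqref{eq:trivialization} were chosen independently of $S$. We take the limits of the two diagrams, and then the filtered colimit over $S$. This gives $\Phi_L$. By construction it commutes with the projections to $\cD_{L,b}\simeq\cD_{0,b}$, which is the stated property.

We now prove (2), first for $m=0$. Let $\cF\in\Coh(Z_L)$. Push it forward to $Y_L/\Gamma$ and pull the result back to $Y_L$. This gives a coherent sheaf which descends to $\cF$ above $\oB\smallsetminus S_0$. Propositions \ref{prop:generic} and \ref{prop:image} show that $\cF\in\cH_L^S$ for some $S$. So the stable subcategory $\cH_L$ contains the heart of the bounded $t$-structure on $\cD(Z_L)$, and is therefore everything.

For general $m$, we have $I_L(N\boxtimes\cO(i))\simeq I_L(N)\boxtimes\cO(i)$. By the case $m=0$, the category $\cH_L$ contains all objects $\cF\boxtimes\cO(i)$ with $\cF\in\cD(Z_L)$. Beilinson's resolution of the diagonal of $\bP^m$ \cite{Bei} expresses every object of $\cD(Z_L\times\bP^m)$ as a finite iterated extension of such objects. This proves (2).

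Finally, whether a complex is concentrated in a given range of degrees can be tested above a neighborhood of each point of $\oB$. So (3) follows from (1) and (2).
\end{proof}

\section{Applications}\label{sec:applications}

It remains to study the topology and the K\"ahler property of the manifolds $Z_L$.

\subsection{Fundamental groups and K\"ahler metrics}

\begin{prop}\label{prop:pi1}
For every $L$, the threefold $Z_L$ is simply connected.
\end{prop}

\begin{proof}
By \eqref{eq:exp}, the pullback of $Y_L$ to the universal cover $\C^2$ of $B$ is trivial. So the universal cover of $Y_L$ is $\C^2\times\C$. Let $\Pi$ be the group of all lifts to this cover of elements of $\Gamma$. It acts properly discontinuously, with quotient $Y_L/\Gamma$, and it is generated by the lifts of $\gamma$. Each lift of $\gamma$ has the form
\[ (z_1,z_2,w)\longmapsto(\zeta z_1+a_1,\ \bar\zeta z_2+a_2,\ \zeta w+h(z_1,z_2)), \]
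and therefore has a fixed point. By Armstrong's theorem \cite{Arm}, $\pi_1(Y_L/\Gamma)$ is the quotient of $\Pi$ by the subgroup generated by the elements with fixed points. Hence it is trivial. Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Kol}.
\end{proof}

\begin{prop}\label{prop:kahler}
If $L\in\Pic^0(B)$, then $Z_L$ is K\"ahler.
\end{prop}

\begin{proof}
The line bundle $L$ has locally constant transition functions, and so does $Y_L$. The products of flat metrics on $B$ and $E$ then glue to a K\"ahler metric on $Y_L$. The quotient of a K\"ahler manifold by a finite group is a K\"ahler space, and a blow-up of a compact K\"ahler space is K\"ahler \cite{Var}.
\end{proof}

\subsection{The cohomological obstruction}
From now on $c_1(L)\ne0$. We write $Y=Y_L$, $Z=Z_L$ and $f\colon Y\to B$. Cohomology has complex coefficients. Set
\[ A=f^*\big(\rH^2(B)^\Gamma\big)\subset\rH^2(Y)^\Gamma. \]

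\begin{lem}\label{lem:cone}
The space $A$ has dimension four and satisfies $A\cdot A=0$. It is an irreducible component of the cone $C_Y=\{\alpha\in\rH^2(Y)^\Gamma:\alpha^2=0\}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:infinite-order}, $c(Y)$ is a nonzero element of $\rH^2(B)$ killed by $f^*$. By Poincar\'e duality it divides the class of a point, so $f^*\rH^4(B)=0$. This gives $A\cdot A=0$. It also shows that the fibers of $f$ are rationally homologous to zero, so that the restriction $\rH^2(Y)\to\rH^2(E)$ vanishes.

The $\Gamma$-invariant part of the Leray spectral sequence is multiplicative, and reads
\[ \mathrm E_2^{p,q}=\big(\rH^p(B)\otimes\rH^q(E)\big)^\Gamma\ \Longrightarrow\ \rH^{p+q}(Y)^\Gamma. \]
We have $\mathrm E_2^{0,1}=0$ and $\mathrm E_2^{1,2}=0$. The first vanishing shows that $A\simeq\rH^2(B)^\Gamma$, which has dimension four. The second shows that $\mathrm E_\infty^{3,1}=\mathrm E_2^{3,1}$. Since $\mathrm E_\infty^{0,2}=0$, we also have
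\[ \rH^2(Y)^\Gamma/A=\mathrm E_\infty^{1,1}\subset\mathrm E_2^{1,1}. \]

Let $a\in A$ be the pullback of the class of $dz_1\wedge dz_2+d\bar z_1\wedge d\bar z_2$. This invariant form is a real symplectic form on $B$. Multiplication by it is an isomorphism $\rH^1(B)\to\rH^3(B)$, and hence an isomorphism $\mathrm E_2^{1,1}\to\mathrm E_2^{3,1}$. It follows that
\[ \{\alpha\in\rH^2(Y)^\Gamma:a\cdot\alpha=0\}=A. \]
The left side contains the Zariski tangent space of $C_Y$ at $a$. So an irreducible subvariety of $C_Y$ containing $A$ has dimension at most four, and equals $A$.
\end{proof}

\begin{prop}\label{prop:nonkahler}
For every $m\ge0$, the graded algebra $\rH^*(Z\times\bP^m,\R)$ is not isomorphic to the cohomology algebra of a compact complex manifold in class $\mathcal C$.
\end{prop}

\begin{proof}
Let $\pi\colon Z\to Y/\Gamma$ be the resolution, and let $Z^\circ$ be the preimage of the smooth locus. Removing finitely many points from the real six-manifold $Y$ does not change its cohomology in degrees at most four. In these degrees, restriction therefore defines a multiplicative map
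\[ \rho\colon\rH^k(Z)\longrightarrow\rH^k(Z^\circ)=\rH^k(Y)^\Gamma, \]
which is a left inverse of $\pi^*$. We regard $A$ as a subspace of $\rH^2(Z)\subset\rH^2(Z\times\bP^m)$ by means of $\pi^*$.

Let $\Omega\subset Z$ be the preimage of a union of disjoint contractible neighborhoods of the singular points. Classes in $A$ come from $\rH^2(Z,\Omega)$. Classes in $\ker\rho$ come from $\rH^*(Z,Z^\circ)$. Since $Z=\Omega\cup Z^\circ$, we get $A\cdot\ker\rho=0$. Together with $A\cdot A=0$, this gives
\begin{equation}\label{eq:annihilator}
A\cdot\rho^{-1}(A)=0.
\end{equation}

Let $C=\{\alpha\in\rH^2(Z\times\bP^m):\alpha^2=0\}$. Let $V$ be the linear span of all irreducible components of $C$ that contain $A$. We claim that $A\cdot V=0$.

Let $C'$ be one of these components. If $m\ge1$, let $h$ be the hyperplane class. For $\beta\in\rH^2(Z)$ and $c\in\C$, the equation $(\beta+ch)^2=0$ implies $c=0$ or $\beta=0$, by the K\"unneth formula. As $C'$ is irreducible and contains $A$, it lies in $\rH^2(Z)$. The Zariski closure of $\rho(C')$ is an irreducible subvariety of $C_Y$ containing $A$. By Lemma \ref{lem:cone} it equals $A$. The claim now follows from \eqref{eq:annihilator}. Consequently the space
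\[ V_0=\{\alpha\in V:\alpha\cdot V=0\} \]
contains $A$ and satisfies $V_0\cdot V_0=0$. Both $V$ and $V_0$ are stable under complex conjugation, because $A$ and $C$ are.

Suppose that $\rH^*(Z\times\bP^m,\R)\simeq\rH^*(X,\R)$ as graded algebras, where $X$ is in class $\mathcal C$. Then $X$ has dimension $n=m+3$, and its cohomology has a Hodge decomposition. Let $z\in S^1$ act on $\rH^{p,q}(X)$ by $z^{p-q}$. This is an action by algebra automorphisms, so it preserves $C$. Since $S^1$ is connected, it preserves each irreducible component of $C$. It therefore preserves $V$ and $V_0$, and $V_0$ is a real sub-Hodge structure of $\rH^2(X)$.

Choose a modification $\widetilde X\to X$ with a K\"ahler form $\omega$. Pullback is injective on cohomology. So $V_0$ becomes a real sub-Hodge structure of $\rH^2(\widetilde X)$, of dimension at least four, on which the form
\[ (\alpha,\beta)\longmapsto\int_{\widetilde X}\alpha\wedge\beta\wedge\omega^{n-2} \]
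vanishes identically. This form is positive on $(\sigma,\bar\sigma)$ for every nonzero class $\sigma$ of type $(2,0)$. Hence $V_0$ is of type $(1,1)$. By the Hodge index theorem, a totally isotropic subspace of $\rH^{1,1}(\widetilde X,\R)$ has dimension at most one. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:base} and \ref{lem:infinite-order}, we can choose $L_1\in\Pic^0(B)$ and $L_2\in\Pic(B)$ with $c_1(L_2)\ne0$ such that $Y_{L_1}$ and $Y_{L_2}$ have infinite order. Set
\[ X=Z_{L_1}\times\bP^{n-3},\qquad X'=Z_{L_2}\times\bP^{n-3}. \]
Both are simply connected by Proposition \ref{prop:pi1}. Statements (1) and (2) follow from Propositions \ref{prop:kahler} and \ref{prop:nonkahler}. Theorem \ref{thm:comparison} gives a $t$-exact equivalence $\cD(X)\simeq\cD(X')$. Passing to hearts and to homotopy categories gives the other two equivalences in (3).
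\end{proof}

\begin{thebibliography}{99}

\bibitem{Arm} M.~A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem{Ati} M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{BS} C. B\u{a}nic\u{a} and O. St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

\bibitem{Bei} A.~A. Beilinson, \emph{Coherent sheaves on $\bP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem{BVdB} A. Bondal and M. Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem{BHT} V. Br\^inz\u{a}nescu, A.~D. Halanay and G. Trautmann, \emph{Vector bundles on non-Kaehler elliptic principal bundles}, Ann. Inst. Fourier \textbf{63} (2013), 1033--1054.

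\bibitem{Buc} N. Buchdahl, \emph{On compact K\"ahler surfaces}, Ann. Inst. Fourier \textbf{49} (1999), 287--302.

\bibitem{DP} R. Donagi and T. Pantev, \emph{Torus fibrations, gerbes, and duality}, Mem. Amer. Math. Soc. \textbf{193} (2008), no.~901.

\bibitem{FM} M. Fern\'andez and V. Mu\~noz, \emph{An 8-dimensional nonformal, simply connected, symplectic manifold}, Ann. of Math. (2) \textbf{167} (2008), 1045--1054.

\bibitem{Gab} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem{Kol} J. Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. \textbf{113} (1993), 177--215.

\bibitem{Lam} A. Lamari, \emph{Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier \textbf{49} (1999), 263--285.

\bibitem{Lur} J. Lurie, \emph{Higher algebra}, 2017, available from the author's web page.

\bibitem{Muk} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

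\bibitem{Por} M. Porta, \emph{GAGA theorems in derived complex geometry}, J. Algebraic Geom. \textbf{28} (2019), 519--565.

\bibitem{TV} B. To\"en and M. Vaqui\'e, \emph{Alg\'ebrisation des vari\'et\'es analytiques complexes et cat\'egories d\'eriv\'ees}, Math. Ann. \textbf{342} (2008), 789--831.

\bibitem{Var} J. Varouchas, \emph{K\"ahler spaces and proper open morphisms}, Math. Ann. \textbf{283} (1989), 13--52.

\bibitem{Ver} M. Verbitsky, \emph{Coherent sheaves on general K3 surfaces and tori}, Pure Appl. Math. Q. \textbf{4} (2008), 651--714.

\bibitem{Voi} C. Voisin, \emph{On the homotopy types of compact K\"ahler and complex projective manifolds}, Invent. Math. \textbf{157} (2004), 329--343.

\end{thebibliography}

\end{document}
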